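\documentclass[11pt]{article}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[
  colorlinks=true,
  linkcolor=blue!60!black,
  citecolor=blue!60!black,
  urlcolor=blue!60!black
]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\zero}{\mathbf 0}
\newcommand{\eps}{\varepsilon}

\title{High-order vanishing on the hypercube below the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $0\le\ell<k$.  We study the least degree of a polynomial in $n$ variables
with order at least $k$ at the nonzero points of $\{0,1\}^n$ and order
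exactly $\ell$ at the origin.  Menezes computed this degree over every field
when $n\ge k-1$.  In characteristic $2$ we remove that hypothesis: for all
$n$, $k$, and $\ell$, the least degree is
\[
 2\ell+\sum_{i=0}^{n-1}\left\lceil\frac{k-\ell}{2^i}\right\rceil .
\]
A similar formula holds on $\F_q^n$ and contains the Griesmer bound.  In
characteristic $0$ we determine the degree whenever
$k-\ell\le\binom{n+1}2+2$, hence for all $n\ge\sqrt{2k}$, and in every
dimension when $\ell\ge\binom{k-\ell-1}2$.  In odd characteristic we prove
Menezes's formula from a dimension sublinear in $k$.  We also extend that
formula to all grids $A^n$ and settle the three-dimensional cube over every
field.  The main tool is a duality between low-degree vanishing polynomials
and relations among Taylor coefficients on a curve through the grid.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a field $F$ and a finite set $A\subseteq F$ with $0\in A$ and
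$q=|A|\ge2$.  The degree-$j$ homogeneous component of a polynomial or power
series $P$ is denoted by $[P]_j$, and $\ord_vP$ is the lowest degree of a
term of $P(x+v)$.  For $n\ge1$ and $0\le\ell<k$, put
\[
 \delta_A(n;k,\ell)=
 \min\bigl\{\deg P:\ord_vP\ge k\ (v\in A^n\setminus\{\zero\}),\
                       \ord_{\zero}P=\ell\bigr\},
\]
where $P$ ranges over $F[x_1,\ldots,x_n]$.  For the hypercube, $A=\{0,1\}$,
we use the subscript $F$ in place of $A$.  Throughout the paper,
\[
 s=k-\ell,\qquad D=(q-1)n+q(k-1).
\]
In particular $D=n+2k-2$ on the hypercube.

The value $\delta_{\mathbb R}(n;k,\ell)=n+2k-3$ for $s\ge2$ was found by
Sauermann and Wigderson for $n\ge2k-3$ \cite{SW}, and by Huang, Wang, and
Wang for $n\ge k-1$ \cite{HWW}.  Menezes \cite[Theorem~1.1]{Menezes} then
treated all fields and obtained
\begin{equation}\label{eq:menezes}
 \delta_F(n;k,\ell)=n+2k-2-\rho_F(s)
\end{equation}
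in the \emph{stable range} $n\ge k-1$.  Here $\rho_F(s)$ is the fewest parts
needed to write $s-1$ as a sum of positive integers $a$ for which the
Catalan number $C_{a-1}$ is nonzero in $F$.  Smaller dimensions and larger
grids are left open in \cite[\S8]{Menezes}.

To handle both, consider the polynomial $g$ and its compositional inverse
$\xi$:
\begin{equation}\label{eq:xi}
 g(x)=x\prod_{c\in A\setminus\{0\}}\Bigl(1-\frac xc\Bigr),
 \qquad
 \xi(y)=\sum_{a\ge1}\gamma_ay^a,
 \qquad g(\xi(y))=y.
\end{equation}
Call $a$ \emph{admissible} if $\gamma_a\ne0$.  Since $\deg g\ge2$, the series
$\xi$ is not a polynomial, so the admissible integers form an infinite
sequence $1=a_1<a_2<\cdots$.  Let $\rho_A(s)$ be the fewest admissible parts
with sum $s-1$, repetitions allowed.  Let $\rho_{A,n}(s)$ be the same minimum
when only $a_1,\ldots,a_n$ may be used.  Both are $0$ for $s=1$.  Finally,
let $\nu_A(s)$ count the admissible integers less than $s$.  On the hypercube
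$g=x-x^2$ and $\gamma_a=C_{a-1}$, so $\rho_F$ keeps its meaning.

Our main theorem has no hypothesis on the dimension.

\begin{theorem}\label{thm:main}
For all $n\ge1$ and $0\le\ell<k$,
\begin{equation}\label{eq:sandwich}
 D-\rho_{A,n}(s)\le\delta_A(n;k,\ell)\le D-\rho_A(s).
\end{equation}
In particular, $\delta_A(n;k,\ell)=D-\rho_A(s)$ whenever $n\ge\nu_A(s)$.
If $A=\F_q$ is a subfield of $F$, then the lower bound is always attained,
and
\begin{equation}\label{eq:griesmer}
 \boxed{\ \delta_A(n;k,\ell)
 =q\ell+(q-1)\sum_{i=0}^{n-1}\left\lceil\frac{k-\ell}{q^i}\right\rceil.\ }
\end{equation}
\end{theorem}

Because $\nu_F(s)\le s-1\le k-1$, this contains Menezes's theorem.  In
characteristic $2$ the set $\{0,1\}$ is a subfield, and the hypercube problem
is solved completely.

\begin{corollary}[Characteristic two]\label{cor:two}
If $F$ has characteristic $2$, then for all $n\ge1$ and $0\le\ell<k$,
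\[
 \delta_F(n;k,\ell)=2\ell+\sum_{i=0}^{n-1}
 \left\lceil\frac{k-\ell}{2^i}\right\rceil.
\]
\end{corollary}

In odd characteristic $p$, a dimension of order $s^{\log_p((p+1)/2)}$ is
enough for \eqref{eq:menezes}.

\begin{corollary}[Odd characteristic]\label{cor:odd}
Let $F$ have odd characteristic $p$.  Formula \eqref{eq:menezes} holds for
$n\ge\nu_F(s)$, and
\[
 \nu_F(s)\le\frac{p+3}2\left(\frac{p+1}2\right)^{m-1}-1
 \qquad(s\le p^m,\ m\ge1).
\]
If $s\ge2$, $p\nmid C_{s-2}$, and $n<\nu_F(s)$, then \eqref{eq:menezes} fails
for every $\ell\ge\binom{s-1}2$.
\end{corollary}

In characteristic $0$ the lower bound in \eqref{eq:sandwich} can be raised.
Define
\begin{equation}\label{eq:h}
 h_n(r)=\sum_{j=0}^r(r+1-j)\binom{n-1}j,
 \qquad
 r_n(s)=\min\{r\ge0:h_n(r)\ge s\}.
\end{equation}
The first values are $h_n(0)=1$, $h_n(1)=n+1$, and
$h_n(2)=\binom{n+1}2+2$.

\begin{theorem}[Characteristic zero]\label{thm:zero}
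Let $F$ have characteristic $0$.  For all $n\ge1$ and $0\le\ell<k$,
\begin{equation}\label{eq:zero}
 \delta_F(n;k,\ell)\ge n+2k-2-r_n(s),
\end{equation}
with equality if $s\le\binom{n+1}2+2$ or $\ell\ge\binom{s-1}2$.  In
particular,
\[
 \delta_F(n;k,\ell)=
 \begin{cases}
  n+2k-3,&2\le k-\ell\le n+1,\\
  n+2k-4,&n+2\le k-\ell\le\binom{n+1}2+2.
 \end{cases}
\]
Moreover, $\delta_F(n;k,\ell)\le n+2k-4$ whenever $k-\ell\ge n+2$.
\end{theorem}

In each formula so far, $D-\delta_A$ depends on $k$ and $\ell$ only through
their difference.  This is false in general, as the complete answer in
dimension three shows.

\begin{theorem}[Dimension three]\label{thm:three}
Let $F$ have characteristic other than $2$, and let $s\ge2$.  Then
\begin{equation}\label{eq:three}
 \delta_F(3;k,\ell)=2k-\min_{j\in\Z_{\ge0}}
 \left\lfloor\frac{\ell+(j^2+j+1)s}{4j^2+6j+5}\right\rfloor.
\end{equation}
In particular, $\delta_F(3;k,0)=\lceil9k/5\rceil$ for $k\ge2$.
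\end{theorem}

For $n\ge4$ and characteristic other than $2$, we do not obtain a formula
for all $k$ and $\ell$; see Section~\ref{sec:remarks}.

Theorems~\ref{thm:main} and~\ref{thm:zero} come from one structural
statement.  For indeterminates $y_1,\ldots,y_n$, the equations $g(X_i)=ty_i$
define a curve through the grid, whose branch at the origin is
$X_i=\xi(ty_i)$.  Restrict the polynomials of degree less than $r$ to this
branch.  We prove that $\delta_A(n;k,\ell)\le D-r$ exactly when the first $s$
Taylor coefficients of these restrictions satisfy a common linear relation
over $F[y_1,\ldots,y_n]$ whose last coefficient is nonzero and has degree at
most $\ell$.  A single restriction of order $s-1$ rules out such a relation
and gives a lower bound.  An explicit relation gives an upper bound.

\paragraph{Relation to earlier work.}
For $k=1$ the problem was solved by Alon and F\"uredi \cite{AF}.  Two earlier
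lower bounds hold in every dimension.  The first is
$\delta_A(n;k,0)\ge(q-1)(n+k-1)$, due to Bruen \cite{Bruen} on $\F_q^n$ and
to Ball and Serra \cite{BS} on general grids; it agrees with
\eqref{eq:griesmer} when $k\le q$.  The second comes from the multiplicity
Schwartz--Zippel lemma of Dvir, Kopparty, Saraf, and Sudan \cite{DKSS}: every
nonzero polynomial satisfies
\begin{equation}\label{eq:SZ}
 \sum_{v\in A^n}\ord_vP\le q^{n-1}\deg P.
\end{equation}
This gives the right side of \eqref{eq:griesmer} with the ceilings removed.
The related hyperplane covering problem was studied by Clifton and Huang
\cite{CH} over $\mathbb R$, and by Bishnoi, Boyadzhiyska, Das, and
M\'esz\'aros \cite{BBDM} over $\F_2$, where they connect it with linear
codes.  The sum in \eqref{eq:griesmer} is the one in Griesmer's bound for
codes \cite{Griesmer}.  The real grid $\{0,1,\ldots,m\}^n$ with $n\ge k-1$
is the subject of \cite{HWW}.

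Section~\ref{sec:space} adapts the reduction of \cite{SW} and the block
coordinates and truncation of \cite{Menezes}.  On the hypercube, our
polynomials $P_f$ attached to monomials $f$ of degree at most $k-2$ are
Menezes's basis, up to sign.  His echelon argument excludes cancellation of
their leading blocks in the stable range, whereas our duality describes the
cancellation in every dimension.  The duality is of Cayley--Bacharach type
\cite{EGH}, although we prove it directly.

We also borrow three classical tools.  Over finite fields we use Dickson's
invariants \cite{Dickson}.  In characteristic $0$ we use the Wronskian method
for orders of a linear system, as in \cite{SV}; Kayal and Saha \cite{KS}
applied Wronskians to sums of square roots of polynomials.  In dimension
three we use Cremona transformations, as De Volder and Laface \cite{DVL} and
Dumnicki \cite{Dumnicki} do for general points of $\mathbb P^3$.  The device
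of alternating between two quadruples of points appears in \cite{Dumnicki}.

Section~\ref{sec:space} parametrizes the vanishing polynomials, and
Section~\ref{sec:duality} proves the duality.
Section~\ref{sec:straight} builds the relation needed for subfields, after
which Section~\ref{sec:main} proves Theorem~\ref{thm:main} and its
corollaries.  Sections~\ref{sec:zero} and~\ref{sec:three} contain the proofs
of Theorems~\ref{thm:zero} and~\ref{thm:three}.

\section{The vanishing space in block coordinates}\label{sec:space}

Let $R=F[y_1,\ldots,y_n]$.  In this section we embed $R$ in
$F[x_1,\ldots,x_n]$ by $y_i=g(x_i)$.  Define polynomials $B_j$ by
\begin{equation}\label{eq:kernel}
 \frac{g(x)-g(w)}{x-w}=\sum_{j=0}^{q-1}B_j(x)w^j.
\end{equation}
Then $B_j$ has degree exactly $q-1-j$.  Put $I=\{0,\ldots,q-1\}^n$ and
$B_\alpha=\prod_iB_{\alpha_i}(x_i)$ for $\alpha\in I$.  We write $|e|$ for
the sum of the entries of a multi-index $e$.

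A \emph{block} is a product $y^eB_\alpha$ with $e\in\Z_{\ge0}^n$ and
$\alpha\in I$.  Its top-degree part is a nonzero multiple of
$\prod_ix_i^{qe_i+q-1-\alpha_i}$, and each monomial arises from exactly one
block.  So the blocks are a basis of $F[x_1,\ldots,x_n]$, and $\deg P$ is the
maximum of
\begin{equation}\label{eq:block-degree}
 \deg(y^eB_\alpha)=q|e|+(q-1)n-|\alpha|
\end{equation}
over the blocks that occur in $P$.  Let $U_k$ be the span of the blocks with
$|e|<k$.  Let $V_k$ consist of the elements of $U_k$ with order at least $k$
on $A^n\setminus\{\zero\}$.

\begin{lemma}[Reduction]\label{lem:reduction}
The minimum defining $\delta_A(n;k,\ell)$ is attained in $V_k$, and
$\dim V_k=\binom{n+k-1}n$.
\end{lemma}

\begin{proof}
A block with $|e|\ge k$ has order at least $k$ at every grid point.  Deleting
all such blocks from a polynomial does not raise its degree, and it preserves
the Taylor coefficients of order less than $k$ on $A^n$.  This proves the
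first claim.

Let $\mathfrak m_v$ be the maximal ideal of $v$.  By the Chinese remainder
theorem and the same deletion, the map
\[
 U_k\longrightarrow\prod_{v\in A^n}F[x_1,\ldots,x_n]/\mathfrak m_v^k
\]
is surjective.  Both sides have dimension $q^n\binom{n+k-1}n$, so it is
bijective.  The space $V_k$ is the preimage of the factor at the origin.
\end{proof}

Write $\xi(y)^\alpha=\prod_i\xi(y_i)^{\alpha_i}$.  For $f\in R$ of degree
less than $k$, set
\begin{equation}\label{eq:Pf}
 P_f=\sum_{\alpha\in I}\ \sum_{j=0}^{k-1}
       \bigl[f\,\xi(y)^\alpha\bigr]_j\,B_\alpha.
\end{equation}
Degrees, orders, and homogeneous components of $f$ and of $f\,\xi(y)^\alpha$
always refer to the variables $y_i$.

\begin{proposition}[Parametrization]\label{prop:param}
The map $f\mapsto P_f$ is a linear bijection from the elements of $R$ of
degree less than $k$ onto $V_k$.  It satisfies
$\ord_{\zero}P_f=\ord_{\zero}f$.
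\end{proposition}

\begin{proof}
Fix $v\in A^n$ and work in the power series ring $F[[x-v]]$.  There each
$y_i$ has zero constant term, so $\xi(y_i)$ is defined and also has zero
constant term.  Modulo terms of order at least $k$,
\[
 P_f\equiv f(y)\prod_{i=1}^nE_i,
 \qquad E_i=\sum_{j=0}^{q-1}B_j(x_i)\xi(y_i)^j.
\]
By \eqref{eq:kernel},
\[
 \bigl(x_i-\xi(y_i)\bigr)E_i=g(x_i)-g(\xi(y_i))=0.
\]
If $v_i\ne0$, then $x_i-\xi(y_i)$ is a unit and $E_i=0$.  Hence
$P_f\in V_k$.

At $v=\zero$ we have $\xi(y_i)=x_i$, so $E_i=g'(x_i)$ is a unit.  Also $y_i$
equals $x_i$ plus higher terms.  A nonzero $f$ has order less than $k$, so
the congruence gives $\ord_{\zero}P_f=\ord_{\zero}f$.  The map is therefore
injective, and it is surjective by the dimension count in
Lemma~\ref{lem:reduction}.
\end{proof}

\section{A dual problem on a curve}\label{sec:duality}

Let $K$ be the fraction field of $R$.  For $r\ge0$, put
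\[
 H_r=\operatorname{span}_K
 \bigl\{\xi(ty)^\alpha:\alpha\in\Z_{\ge0}^n,\ |\alpha|\le r\bigr\}
 \subseteq K[[t]],
 \qquad \xi(ty)^\alpha=\prod_{i=1}^n\xi(ty_i)^{\alpha_i},
\]
and put $H_{-1}=0$.  Thus $H_r$ is obtained from the polynomials of degree at
most $r$ in $K[X_1,\ldots,X_n]$ by the substitution $X_i=\xi(ty_i)$.  Those
polynomials have the basis $\prod_ig(X_i)^{e_i}X_i^{\alpha_i}$, where
$\alpha\in I$ and $q|e|+|\alpha|\le r$.  Since $g(\xi(ty_i))=ty_i$, it
follows that
\begin{equation}\label{eq:H-span}
 H_r=\operatorname{span}_K
 \bigl\{t^j\xi(ty)^\alpha:j\ge0,\ \alpha\in I,\ qj+|\alpha|\le r\bigr\}.
\end{equation}
We denote the coefficient of $t^m$ in $\phi$ by $[t^m]\phi$.

\begin{definition}
An \emph{$s$-relation} on $H_r$ is a tuple
$(\lambda_0,\ldots,\lambda_{s-1})\in R^s$ with $\lambda_{s-1}\ne0$ and
\[
 \sum_{m=0}^{s-1}\lambda_m\,[t^m]\phi=0\qquad\text{for all }\phi\in H_r.
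\]
Its \emph{cost} is $\deg\lambda_{s-1}$.
\end{definition}

\begin{theorem}[Duality]\label{thm:duality}
Let $r\ge0$.  Then $\delta_A(n;k,\ell)\le D-r$ if and only if there is an
$s$-relation on $H_{r-1}$ of cost at most $\ell$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduction} and Proposition~\ref{prop:param},
$\delta_A(n;k,\ell)$ is the least degree of $P_f$ as $f$ ranges over the sums
\[
 f=\lambda_0+\cdots+\lambda_{s-1},
 \qquad\lambda_m\text{ homogeneous of degree }k-1-m,
 \qquad\lambda_{s-1}\ne0.
\]
By \eqref{eq:block-degree}, every block of
$[f\,\xi(y)^\alpha]_{k-1-j}B_\alpha$ has degree $D-qj-|\alpha|$.  Thus
$\deg P_f\le D-r$ if and only if $[f\,\xi(y)^\alpha]_{k-1-j}=0$ for all
$j\ge0$ and $\alpha\in I$ with $qj+|\alpha|<r$.  Here components of negative
degree are zero.  Now
\begin{equation}\label{eq:pairing}
 \bigl[f\,\xi(y)^\alpha\bigr]_{k-1-j}
 =\sum_{m=0}^{s-1}\lambda_m\bigl[\xi(y)^\alpha\bigr]_{m-j}
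 =\sum_{m=0}^{s-1}\lambda_m\,[t^m]\bigl(t^j\xi(ty)^\alpha\bigr).
\end{equation}
In view of \eqref{eq:H-span}, we conclude that $\deg P_f\le D-r$ exactly when
$(\lambda_m)$ is an $s$-relation on $H_{r-1}$.  Such a relation has cost
$\ell$, which proves one implication.

Conversely, take any $s$-relation $(\lambda_m)$ on $H_{r-1}$ of cost at most
$\ell$.  After multiplication by a power of $y_1$, its cost is exactly
$\ell$.  The coefficient $[t^m](t^j\xi(ty)^\alpha)$ is homogeneous of degree
$m-j$.  Taking the component of degree $k-1-j$ in the equation for
$t^j\xi(ty)^\alpha$ therefore shows that $([\lambda_m]_{k-1-m})_m$ satisfies
the same equations.  Its last entry $[\lambda_{s-1}]_\ell$ is nonzero.  The
first paragraph now applies to $f=\sum_m[\lambda_m]_{k-1-m}$.
\end{proof}

Let $\theta(s)$ be the least $r$ for which $H_r$ contains a series of order
exactly $s-1$ in $t$.  It depends on $A$ and $n$, and it is finite because
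$\xi(ty_1)^{s-1}$ has order $s-1$.

\begin{corollary}[Contact bound]\label{cor:contact}
One has $\delta_A(n;k,\ell)\ge D-\theta(s)$, with equality if
$\ell\ge\binom{s-1}2$.
\end{corollary}

\begin{proof}
Put $r=\theta(s)$.  Applying an $s$-relation to a series of order $s-1$ would
give $\lambda_{s-1}=0$.  Hence there is no $s$-relation on $H_r$, and
Theorem~\ref{thm:duality} gives $\delta_A(n;k,\ell)>D-r-1$.

For the reverse inequality, form the column vectors
\begin{equation}\label{eq:columns}
 M_m=\bigl([t^m]\xi(ty)^\alpha\bigr)_{|\alpha|<r}.
\end{equation}
The entries of $M_m$ are homogeneous of degree $m$.  No element of $H_{r-1}$
has order $s-1$, so a row vector over $K$ that annihilates
$M_0,\ldots,M_{s-2}$ also annihilates $M_{s-1}$.  Therefore $M_{s-1}$ lies in
the $K$-span of the earlier columns.  Choose a maximal independent set of
earlier columns.  Cramer's rule gives an $s$-relation on $H_{r-1}$ in which
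$\lambda_{s-1}$ is a nonzero maximal minor of these columns, or $1$ if the
set is empty.  Its cost is at most $0+1+\cdots+(s-2)=\binom{s-1}2$, and
Theorem~\ref{thm:duality} applies.
\end{proof}

\section{A straightening basis over a finite field}\label{sec:straight}

In this section $A=\F_q$ is a subfield of $F$.  Then
\[
 g(x)=x-x^q,\qquad\xi(y)=y+y^q+y^{q^2}+\cdots,\qquad a_j=q^{j-1}.
\]
We seek a relation of cost zero, so all computations must take place over $R$
and not merely over $K$.

Starting from $L_0(T)=T$, define
\[
 L_i(T)=L_{i-1}(T)^q-L_{i-1}(y_i)^{q-1}L_{i-1}(T)\qquad(1\le i\le n).
\]
By induction, $L_i$ is a monic $R$-linear combination of
$T,T^q,\ldots,T^{q^i}$ of degree $q^i$ that vanishes at $y_1,\ldots,y_i$.
Write $L_n(T)=T^{q^n}-\sum_{m<n}\Delta_mT^{q^m}$.  The coefficients
$\Delta_m\in R$ are the Dickson invariants, up to sign, and they satisfy
\begin{equation}\label{eq:dickson}
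 y_i^{q^n}=\sum_{m=0}^{n-1}\Delta_my_i^{q^m}\qquad(1\le i\le n).
\end{equation}
Define $\eta_0,\ldots,\eta_{n-1}\in tR[[t]]$ by
\begin{equation}\label{eq:eta}
 \eta_0=t+\Delta_0\eta_{n-1}^q,
 \qquad
 \eta_m=\eta_{m-1}^q+\Delta_m\eta_{n-1}^q\quad(1\le m\le n-1).
\end{equation}
The coefficient of $t^j$ on each right side involves only coefficients of
lower powers of $t$ in the unknown series.  So the system has a unique
solution.

\begin{lemma}[Adapted coordinates]\label{lem:eta}
For $0\le m\le n-1$ and $1\le i\le n$,
\[
 \eta_m\equiv t^{q^m}\pmod{t^{q^n}},
 \qquad
 \xi(ty_i)=\sum_{j=0}^{n-1}y_i^{q^j}\eta_j.
\]
\end{lemma}

\begin{proof}
Induction on $m$ in \eqref{eq:eta} gives $\eta_m\equiv t^{q^m}$ modulo
$\eta_{n-1}^q$.  The case $m=n-1$ shows that $t^{q^{n-1}}$ is $\eta_{n-1}$
times a unit of $R[[t]]$.  Hence $t^{q^n}$ divides $\eta_{n-1}^q$, and the
congruence follows.

Let $\phi=\sum_jy_i^{q^j}\eta_j$.  Equations \eqref{eq:eta} and
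\eqref{eq:dickson} give
\[
 \phi=ty_i+\sum_{j=1}^{n-1}y_i^{q^j}\eta_{j-1}^q+y_i^{q^n}\eta_{n-1}^q
     =ty_i+\phi^q.
\]
Thus $g(\phi)=ty_i$.  Since $\phi$ has zero constant term, $\phi=\xi(ty_i)$.
\end{proof}

Every integer $a\ge0$ has a unique expansion
$a=\sum_{m=0}^{n-1}\beta_mq^m$ with $0\le\beta_m<q$ for $m\le n-2$ and
$\beta_{n-1}\ge0$.  Put
\[
 \sigma(a)=\sum_{m=0}^{n-1}\beta_m,
 \qquad
 \eta^{[a]}=\prod_{m=0}^{n-1}\eta_m^{\beta_m}.
\]
By Lemma~\ref{lem:eta}, $\eta^{[a]}$ is $t^a$ plus higher powers of $t$.

\begin{proposition}[Straightening]\label{prop:straight}
For $r=\sigma(s-1)$, there is an $s$-relation on $H_{r-1}$ of cost zero.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:eta}, $H_{r-1}$ lies in the $K$-span of the monomials of
degree less than $r$ in $\eta_0,\ldots,\eta_{n-1}$.  If such a monomial
contains $\eta_{m-1}^q$ with $1\le m\le n-1$, replace this factor by
$\eta_m-\Delta_m\eta_{n-1}^q$.  The two resulting monomials have no larger
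total degree, and they have smaller degree in $\eta_0,\ldots,\eta_{n-2}$.
The process therefore stops, and it shows that
\[
 H_{r-1}\subseteq\operatorname{span}_K\{\eta^{[a]}:\sigma(a)<r\}.
\]
The index $a=s-1$ does not occur on the right.

The series $\eta^{[0]},\ldots,\eta^{[s-1]}$ reduce to a unitriangular
$R$-basis of $R[[t]]/(t^s)$.  Let $\Lambda:R[[t]]\to R$ be reduction modulo
$t^s$ followed by the last coordinate in this basis.  Then
$\Lambda(\eta^{[a]})=0$ for every $a\ne s-1$, and $\Lambda(t^{s-1})=1$.  So
$\lambda_m=\Lambda(t^m)$ is the required relation.
\end{proof}

\section{The minimum degree on a grid}\label{sec:main}

We return to an arbitrary set $A$.

\begin{lemma}[Linear orders]\label{lem:linear}
The orders of the nonzero elements of $H_1$ are exactly $0,a_1,\ldots,a_n$.
\end{lemma}

\begin{proof}
The matrix $(\gamma_{a_j}y_i^{a_j})_{1\le i,j\le n}$ is invertible over $K$,
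since the terms of its determinant are nonzero multiples of distinct
monomials.  Its $i$th row lists the first $n$ nonzero coefficients of
$\xi(ty_i)$.  Hence for each $j\le n$ some $K$-linear combination of the
$\xi(ty_i)$ has order $a_j$.  The constant $1$ has order $0$.  No other order
occurs, because series of distinct orders are independent and
$\dim H_1\le n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $s-1$ as a sum of $\rho_{A,n}(s)$ parts from $a_1,\ldots,a_n$, and
multiply elements of $H_1$ having those orders.  The product shows that
$\theta(s)\le\rho_{A,n}(s)$.  Corollary~\ref{cor:contact} now gives the lower
bound in \eqref{eq:sandwich}.

Every exponent of $t$ in $\xi(ty)^\alpha$ is a sum of $|\alpha|$ admissible
parts.  So the coefficient of $t^{s-1}$ vanishes when $|\alpha|<\rho_A(s)$.
This says that $(0,\ldots,0,1)$ is an $s$-relation on $H_{\rho_A(s)-1}$, and
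Theorem~\ref{thm:duality} gives the upper bound.  If $n\ge\nu_A(s)$, then all
admissible parts less than $s$ are among $a_1,\ldots,a_n$, and the two bounds
agree.

Now let $A=\F_q$.  The expansion defining $\sigma(s-1)$ shows that
$\rho_{A,n}(s)\le\sigma(s-1)$.  Combining this with
Proposition~\ref{prop:straight} and Theorem~\ref{thm:duality}, we get
\[
 \delta_A(n;k,\ell)\le D-\sigma(s-1)\le D-\rho_{A,n}(s)\le\delta_A(n;k,\ell).
\]
To evaluate the common value, put $N_i=\lfloor(s-1)/q^i\rfloor$.  The
expansion of $s-1$ has $\beta_i=N_i-qN_{i+1}$ for $i\le n-2$ and
$\beta_{n-1}=N_{n-1}$.  Hence
$\sigma(s-1)=q(s-1)-(q-1)\sum_{i<n}N_i$, and
\[
 D-\sigma(s-1)=q\ell+(q-1)\sum_{i=0}^{n-1}(N_i+1).
\]
Since $N_i+1=\lceil s/q^i\rceil$, this is \eqref{eq:griesmer}.
\end{proof}

Corollary~\ref{cor:two} is the case $q=2$ of \eqref{eq:griesmer}.

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
The first assertion is part of Theorem~\ref{thm:main}.  By
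\cite[Lemma~7.1]{Menezes}, a criterion that goes back to Alter and Kubota
\cite{AK}, a positive integer $a$ satisfies $p\nmid C_{a-1}$ exactly when its
units digit in base $p$ is at most $(p+1)/2$ and its other digits are at most
$(p-1)/2$.  Counting the nonzero strings of $m$ such digits gives the bound
on $\nu_F(s)$.

Under the last hypotheses, $s-1=a_j$ for some $j>n$.  Then $\rho_F(s)=1$, but
$\theta(s)\ge2$ by Lemma~\ref{lem:linear}.  For $\ell\ge\binom{s-1}2$,
Corollary~\ref{cor:contact} gives $\delta_F(n;k,\ell)\le D-2$.
\end{proof}

The next relation supplies the first drop below the stable range.  It will be
used in both of the following sections.

\begin{lemma}[A drop by two]\label{lem:two}
If $\gamma_1\cdots\gamma_n\ne0$ and $s\ge n+2$, then
$\delta_A(n;k,\ell)\le D-2$.
\end{lemma}

\begin{proof}
Divide $\gamma_{s-1}T^{s-1}$ by the monic polynomial $T\prod_i(T-y_i)$ in
$R[T]$.  The remainder has the form $\sum_{m=1}^nc_mT^m$.  Put
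$\lambda_m=-c_m/\gamma_m$ for $1\le m\le n$, put $\lambda_{s-1}=1$, and let
the other entries be zero.  These prescriptions do not overlap, since
$s-1>n$.  We have $\lambda_0=0$ and
\[
 \sum_m\lambda_m[t^m]\xi(ty_i)
 =\gamma_{s-1}y_i^{s-1}-\sum_{m=1}^nc_my_i^m=0
\]
for each $i$.  So $(\lambda_m)$ is an $s$-relation on $H_1$ of cost zero, and
Theorem~\ref{thm:duality} applies.
\end{proof}

\section{A Wronskian in characteristic zero}\label{sec:zero}

Here $A=\{0,1\}$ and $F$ has characteristic $0$.  Products of linear forms
supplied the orders used in Section~\ref{sec:main}.  Their linear
combinations supply many more.

\begin{proposition}[Consecutive orders]\label{prop:wronskian}
For every $r\ge0$, the orders of the nonzero elements of $H_r$ are exactly
$0,1,\ldots,h_n(r)-1$.  Consequently $\theta(s)=r_n(s)$.
\end{proposition}

\begin{proof}
Put $z_i=1-2\xi(ty_i)$, so that $z_i^2=1-4ty_i$ and $z_i(0)=1$.  The
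monomials of degree at most $r$ in the $z_i$ span $H_r$.  Each $z_i^2$ is a
$K$-linear combination of $1$ and $z_1^2$.  Hence $H_r$ is already spanned by
the $h=h_n(r)$ monomials
\begin{equation}\label{eq:z-basis}
 z^\alpha,\qquad|\alpha|\le r,\quad\alpha_2,\ldots,\alpha_n\in\{0,1\}.
\end{equation}
The polynomials $1-4ty_i$ are pairwise nonassociate irreducibles of $K[t]$,
so no nonempty product of distinct ones is a square in $K(t)$.  Thus
$K(t,z_1,\ldots,z_n)$ has degree $2^n$ over $K(t)$, with the squarefree
monomials in the $z_i$ as a basis.  The powers of $z_1^2=1-4ty_1$ are
independent over $K$.  It follows that the monomials \eqref{eq:z-basis} are
independent over $K$.

Independent power series in characteristic $0$ have a nonzero Wronskian.
Therefore
\[
 W(t)=\det\bigl(\partial_t^{\,m}z^\alpha\bigr)_{\alpha,\ 0\le m<h}\ne0.
\]
We claim that even $W(0)\ne0$.  With $w_i=y_i/(1-4ty_i)$, we have
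\[
 \partial_tz_i=-2w_iz_i,\qquad\partial_tw_i=4w_i^2.
\]
By induction, $\partial_t^{\,m}z^\alpha$ is $z^\alpha$ times a polynomial in
$w_1,\ldots,w_n$ with integer coefficients.  Consequently
\[
 W(t)=\Omega(w_1,\ldots,w_n)\prod_\alpha z^\alpha
\]
for some polynomial $\Omega$ with integer coefficients, and $\Omega\ne0$
because $W\ne0$.  Setting $t=0$ gives $W(0)=\Omega(y_1,\ldots,y_n)$.  This is
nonzero since the $y_i$ are indeterminates.

The claim says that truncation $H_r\to K[[t]]/(t^h)$ is bijective.
Surjectivity yields every order below $h$, and injectivity excludes all
others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Proposition~\ref{prop:wronskian} and Corollary~\ref{cor:contact} give
\eqref{eq:zero}, with equality for $\ell\ge\binom{s-1}2$.  All Catalan
numbers are nonzero in $F$.  If $s\le n+1$, then
$r_n(s)=\rho_F(s)=\min\{1,s-1\}$, so the upper bound in \eqref{eq:sandwich}
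matches \eqref{eq:zero}.  If $s\ge n+2$, then Lemma~\ref{lem:two} gives
$\delta_F(n;k,\ell)\le n+2k-4$.  This matches \eqref{eq:zero} as long as
$s\le h_n(2)=\binom{n+1}2+2$.
\end{proof}

\section{The three-dimensional cube}\label{sec:three}

Let $A=\{0,1\}$ and $n=3$, and let $F$ have characteristic other than $2$.
The parity of $v_1+v_2+v_3$ splits the vertices into an \emph{odd} and an
\emph{even} tetrahedron.

A \emph{datum} $(d;\mu)$ consists of an integer $d$ and an integer $\mu_v$,
possibly negative, for each vertex $v$.  It is \emph{effective} if some
nonzero polynomial of degree at most $d$ has order at least $\mu_v$ at every
$v$.  For either tetrahedron $T$, the \emph{move at $T$} adds
\[
 c_T=2d-\sum_{v\in T}\mu_v
\]
to $d$ and to each $\mu_v$ with $v\in T$.  It fixes the other four entries.

\begin{lemma}[Cremona moves]\label{lem:cremona}
Both moves preserve effectivity.
\end{lemma}

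\begin{proof}
The reflection $x_1\mapsto1-x_1$ exchanges the tetrahedra, so we may assume
that $T$ is even.  The functions
\[
 w_0=2-x_1-x_2-x_3,\qquad w_i=x_1+x_2+x_3-2x_i\quad(1\le i\le3)
\]
have sum $2$ and form a basis of the affine functions.  Use them as
homogeneous coordinates on $\mathbb P^3$.  The even vertices become the four
coordinate points.  The odd vertices become $(-1:1:1:1)$ and its
permutations.

Write a polynomial witnessing effectivity as a form $P(w)$ of degree $d$, and
let $m_i$ be the entry of $\mu$ at the $i$th coordinate point.  Having order
at least $m_i$ there means that no exponent of $w_i$ in $P$ exceeds $d-m_i$.
Therefore
\[
 P^*(w)=P(w_0^{-1},\ldots,w_3^{-1})\prod_{i=0}^3w_i^{d-m_i}
\]
is a nonzero form of degree $3d-\sum_im_i=d+c_T$.  No exponent of $w_i$ in
$P^*$ exceeds $d-m_i$, so $P^*$ has order at least $m_i+c_T$ at the $i$th
coordinate point.  Finally, inversion is an automorphism of the open set
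$w_0w_1w_2w_3\ne0$ that fixes each odd vertex.  Hence $P$ and $P^*$ have the
same orders at the odd vertices.
\end{proof}

To each datum attach the numbers
\[
 \eps=4d-\sum_v\mu_v,\qquad u=2d-\sum_{v\text{ odd}}\mu_v.
\]
Then $c_T$ equals $u$ for the odd tetrahedron and $\eps-u$ for the even one.
The move at $T$ fixes $\eps$ and changes the sign of $c_T$.  Let $\Psi$ be
the odd move followed by the even move.  Its second step has $c_T=\eps+u$, so
$\Psi$ sends $(u,\mu_{\zero})$ to $(u+2\eps,\mu_{\zero}+u+\eps)$.  By
induction, $\Psi^j$ acts by
\begin{equation}\label{eq:Psi}
 (\eps,u,\mu_{\zero})\longmapsto
 (\eps,\ u+2j\eps,\ \mu_{\zero}+ju+j^2\eps).
\end{equation}

\begin{lemma}[Obstructions]\label{lem:obstruction}
For every effective datum and every integer $j\ge0$,
\begin{equation}\label{eq:obstruction}
 2\mu_{\zero}+(2j+1)u+2(j^2+j+1)\eps\ge0.
\end{equation}
\end{lemma}

\begin{proof}
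By \eqref{eq:SZ}, every effective datum has $\eps\ge0$.  Resetting
$\mu_{\zero}$ to $0$ preserves effectivity, fixes $u$, and replaces $\eps$ by
$\eps+\mu_{\zero}$.  So every effective datum has $\eps+\mu_{\zero}\ge0$.
Applying this inequality after $\Psi$ gives $2\eps+u+\mu_{\zero}\ge0$.
Applying the latter after resetting $\mu_{\zero}$ gives
$2\eps+2\mu_{\zero}+u\ge0$, which is the case $j=0$.  That case, applied
after $\Psi^j$, is \eqref{eq:obstruction}.
\end{proof}

\begin{lemma}[Extremal polynomials]\label{lem:extremal}
For every integer $c\ge1$ there is a polynomial $Z_c$ of degree at most
$2(c^2+4c)-c$ that has order at least $c^2+4c$ at the nonzero vertices and
order exactly $c^2-1$ at the origin.
\end{lemma}

\begin{proof}
The datum with $\mu_{\zero}=-1$ and all other entries zero is effective, as
the constant polynomial shows.  It has $\eps=1$ and $u=0$.  Apply $\Psi^c$
and then the odd move.  By \eqref{eq:Psi}, the result has $\eps=1$, $u=-2c$,
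and $\mu_{\zero}=c^2-1$.  Moves preserve differences within a tetrahedron, so
the other even entries equal $c^2$ and the odd entries are all equal.  The
values of $\eps-u$ and $u$ now give $d=2c^2+c$ and odd entries $c^2+c$.

The polynomial
\[
 G=\prod_{i=1}^3(x_i-1)\prod_{1\le i<j\le3}(x_i+x_j-1)
\]
has degree $6$, order $3$ at the odd vertices, and order $4$ at the nonzero
even vertices.  Let $Z_c$ be $G^c$ times a witness for the datum above.  It
has the required degree and the required orders at the nonzero vertices, and
its order at the origin is at least $c^2-1$.  If that order were at least
$c^2$, then $Z_c$ would witness a datum with $\eps=0$ and $u=-2c$.  This
contradicts \eqref{eq:obstruction} for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Consider the datum with $d=2k-b$, $\mu_{\zero}=\ell$, and $\mu_v=k$ for
$v\ne\zero$.  It has $u=-2b$ and $\eps=s-4b$, so \eqref{eq:obstruction}
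becomes
\begin{equation}\label{eq:b}
 \ell+(j^2+j+1)\eps\ge(2j+1)b\qquad(j\ge0).
\end{equation}
Equivalently, $(4j^2+6j+5)b\le\ell+(j^2+j+1)s$ for all $j\ge0$.  This proves
the lower bound in \eqref{eq:three}.

Now let $b\ge0$ be the minimum in \eqref{eq:three}, so that \eqref{eq:b}
holds with $\eps=s-4b$.  If $b=0$, then \eqref{eq:sandwich} gives
$\delta_F(3;k,\ell)\le D-1=2k$, since $s\ge2$.  Assume that $b\ge1$.  Taking
$j$ large in \eqref{eq:b} shows that $\eps\ge1$.

Suppose first that $b\le\eps$, that is, $s\ge5b$.  Write
$s=s_1+\cdots+s_b$ with every $s_i\ge5$.  Since
$\gamma_1\gamma_2\gamma_3=2\ne0$, Lemma~\ref{lem:two} gives
$\delta_F(3;s_i,0)\le2s_i-1$.  Multiply the corresponding polynomials
together, and multiply by $g(x_1)^\ell$.  The product has the required orders
and degree at most $2k-b$.

Suppose next that $b>\eps$.  Put $j=\lfloor b/\eps\rfloor\ge1$ and write
$b=c_1+\cdots+c_\eps$ with every $c_i\in\{j,j+1\}$.  From
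$(c_i-j)(c_i-j-1)=0$ and \eqref{eq:b}, the order of $Z=\prod_iZ_{c_i}$ at the
origin is
\[
 \ell'=\sum_i(c_i^2-1)=(2j+1)b-(j^2+j+1)\eps\le\ell.
\]
At the other vertices $Z$ has order at least $\ell'+4b+\eps=\ell'+s$, and its
degree is at most $2(\ell'+s)-b$.  Hence $g(x_1)^{\ell-\ell'}Z$ has the
required orders and degree at most $2k-b$.  This proves \eqref{eq:three}.

Finally, $5(j^2+j+1)\ge4j^2+6j+5$ for every integer $j\ge0$, with equality at
$j=0$.  For $\ell=0$ the minimum is therefore $\lfloor k/5\rfloor$.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

\paragraph{The order at the origin.}
The hypothesis $\ell\ge\binom{s-1}2$ in Theorem~\ref{thm:zero} has the right
order of magnitude.  Take $n=3$ and $s=4c+1$ with $c\ge1$.  Since
$h_3(r)=4r$ for $r\ge1$, the bound \eqref{eq:zero} is $2k-c$.  With $b=c$ and
$\eps=1$, condition \eqref{eq:b} reads
\[
 \ell\ge c^2-1-(c-j)(c-j-1)\qquad(j\ge0).
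\]
So the bound is attained exactly when $\ell\ge c^2-1$.

\paragraph{Characteristic rises.}
In the stable range, passing to positive characteristic never increases the
minimum.  Below that range it can: $\delta_F(3;5,0)$ equals $10$ in
characteristic $2$ and $9$ in every other characteristic.

\paragraph{Integer grids.}
Let $A=\{0,1,\ldots,m\}$.  In characteristic $0$, the equation
$\xi=y\prod_{c=1}^m(1-\xi/c)^{-1}$ shows that every $\gamma_a$ is a positive
rational number.  By Theorem~\ref{thm:main} and Lemma~\ref{lem:two}, the
value $D-1$ found in \cite{HWW} is correct exactly when $2\le s\le n+1$, and
the value is $D-2$ when $n+2\le s\le2n+1$.  In characteristic $p>m$, the
residues of the $\gamma_a$ are the modular coefficients sought in
\cite[\S8]{Menezes}, and Theorem~\ref{thm:main} gives the resulting drops for
$n\ge\nu_A(s)$.

\paragraph{Linear codes.}
Let $\pi_1,\ldots,\pi_N$ be the coordinate forms of a linear code over $\F_q$
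of dimension $n$ and minimum distance $k$.  The polynomial
$\prod_j(1-\pi_j^{q-1})$ equals $1$ at the origin and has order at least $k$
at every other point of $\F_q^n$.  Thus \eqref{eq:griesmer} implies the
Griesmer bound $N\ge\sum_{i<n}\lceil k/q^i\rceil$.  Codes attain that bound
only for some parameters, whereas the polynomial bound is attained for all of
them.

\paragraph{The remaining range.}
For $n\le2$, Theorem~\ref{thm:main} gives the lower bounds $k+\ell$ and
$2k-\lfloor s/2\rfloor$ on the hypercube over every field.  They are attained
by $x_1^\ell(x_1-1)^k$ and by
\[
 g(x_1)^\ell\bigl((x_1-1)(x_2-1)\bigr)^{\lceil s/2\rceil}
 (x_1+x_2-1)^{\lfloor s/2\rfloor}.
\]
The cases left open therefore have $n\ge4$ and characteristic other than $2$.
In characteristic $0$ they also have $s>\binom{n+1}2+2$ and
$\ell<\binom{s-1}2$.  In odd characteristic we have not evaluated $\theta(s)$
in general.

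A first question is the value of $\lim_{k\to\infty}\delta_F(n;k,0)/k$, which
exists by subadditivity.  It is at least $2-2^{1-n}$ by \eqref{eq:SZ}.  It is
also strictly less than $2$.  Indeed, take $r=n-1$ in \eqref{eq:columns}.
Since $R$ is Noetherian, $M_{k-1}$ is an $R$-linear combination of the
earlier columns for all large $k$.  This is a relation of cost zero, so
$\delta_F(n;k,0)\le2k-1$ for such $k$.  By Corollary~\ref{cor:two}, the limit
equals $2-2^{1-n}$ in characteristic $2$.  In other characteristics its
values for $n=1,2,3$ are $1$, $3/2$, and $9/5$.  We do not know it for $n=4$.

\end{document}
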